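# Distribution of Energy Barriers for a Flux Line in a Random Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tail of the optimal energy barrier $B$ met by a directed line of length $t$ when its endpoint is moved through a distance $2x\le 2t^{2/3}$. The medium is two dimensional, with exponentially distributed pinning energies. Lower and upper bounds of the same form are proved at every barrier height $b$. The probability that $B>b$ is of order $x/b^2$ for $\sqrt x<b<t^{1/3}$, and is cut off by a factor $\exp(-{\rm const}\,b^{3/2}/t^{1/2})$ for $t^{1/3}<b<t$. The mean barrier is therefore of order $\sqrt x$, with no logarithmic factor, while for $x\ll t^{2/3}$ the variance is of order $x\ln(t^{2/3}/x)$. The disorder average of the Arrhenius time is controlled by barriers that grow linearly with $t$.

PACS numbers: 74.60.Ge, 05.70.Ln, 05.40.+j

---

Slow relaxation in a glass is set by the ridges of its energy landscape. If the valleys in a region of size $L$ differ in energy by $L^\theta$, and the ridges between them have height $L^\psi$, the usual working hypothesis is that $\psi=\theta$ [1,2]. These exponents describe typical ridges. An activation time is exponential in the barrier, however, so rare high ridges can matter more than typical ones. To assess them one needs the distribution of barriers.

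The question arises in the creep of magnetic flux through disordered superconductors [2]. Its simplest setting is a single flux line in a plane, or directed polymer in a random medium, for which $\theta=1/3$. Hwa and Fisher [3] bounded the barrier from below by the variation of the optimal energy with the endpoint. Mikheev, Drossel and Kardar [4] obtained an upper bound by moving the line through recursive bisection. Heuristic arguments and simulations led them to place the barrier between $t^{1/3}$ and $t^{1/3}\sqrt{\ln t}$. They argued that both bounds have variances linear in a small endpoint displacement, and they assumed a Gaussian tail to estimate waiting times.

Drossel and Kardar [5] extended this construction to other systems, leaving open whether the logarithm is real. It has since been invoked to interpret simulations of relaxation [6], and the value $\psi=1/2$ has been proposed for free energy barriers [7]. We know of no published estimate of the tail of the true optimal barrier. Here we obtain it at all heights. The result removes the logarithm, and shows that the true barrier has neither a linear variance nor a Gaussian tail.

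We use the geometry and moves of Ref. [4], with a solvable choice of disorder in place of its uniform bond energies. Sites are integer pairs $(\tau,y)$ with $\tau+y$ even, and $\tau$ labels the *row*. A path takes steps $(1,\pm1)$. Each site has energy $-\omega$, where the $\omega$ are independent exponential variables of mean one. The *weight* of a path is minus its energy, the first site being omitted.

Let $L(u,v)$ be the largest weight of a path from $u$ to $v$, and $\Gamma(u,v)$ the almost surely unique optimal path. By uniqueness, optimal paths with ordered ends are ordered. Also, two optimal paths from a common start never meet again once they separate.

An elementary move shifts one site of the path, other than the first, by $\pm2$, provided the result is a path. Take $1\le x\le t^{2/3}$, with $x$ of the same parity as $t$. Consider all sequences of moves from the optimal path between $(0,0)$ and $(t,-x)$ to the optimal path between $(0,0)$ and $(t,x)$. The barrier $B$ is the minimum over these sequences of the largest excess of energy over its initial value. Define

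$$\Phi(b,t)=\min\{b^{3/2}t^{-1/2},\,b\}.$$

We shall prove that, for all such $x,t$ and all $b>0$,

$$c\,\min\Big\{1,\frac{x}{b^2}\Big\}\,e^{-C\Phi(b,t)}\;\le\;P(B>b)\;\le\;C\,\min\Big\{1,\frac{x}{b^2}\Big\}\,e^{-c\,\Phi(b,t)}.\tag{1}$$

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $\asymp$ means equality up to constant factors.

The power law has a simple origin. The initial and final paths enclose a loop longer than $r$ with probability of order $x/r^{2/3}$ [8]. If such a loop carries a barrier $r^{1/3}$, setting $r=b^3$ gives $x/b^2$. The work lies in showing that long loops do obstruct every sequence of moves, and that short loops rarely do.

We need three known results. For sites $u,v$ that are $h$ rows apart and horizontally displaced by $\Delta$, call $\Delta/h$ their slope and the segment $uv$ their chord. Put $g(u,v)=h+\sqrt{h^2-\Delta^2}$, so that $2h-\Delta^2/h\le g\le 2h-\Delta^2/(2h)$.

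(A) Fix two intervals of length at most $h^{2/3}$ on rows $h$ apart. Outside an event of probability $Ce^{-c\Phi(a,h)}$, we have $|L(u,v)-g(u,v)|\le a$ for all $u$ in the first and $v$ in the second with $|\Delta|\le0.9h$ [9,10].

(B) Let $|\Delta|\le0.9h$ and $1\le\rho\le h$. The probability that $\Gamma(u,v)$ strays more than $d$ from its chord during its last $\rho$ steps is at most $Ce^{-cd^3/\rho^2}$ [10,11].

(C) Let $\rho$ be large and even, and $C<\ell<(\rho/2)^{0.01}$. The probability that $\ell$ disjoint optimal paths join two given rows $\rho$ apart, with all their ends in $|y|\le\frac12\ell^{1/16}\rho^{2/3}$, is at most $e^{-c\ell^{1/4}}$ [12].

Conventions about endpoint weights and the parity of $h$ affect only the constants.

Two consequences will be used repeatedly. First, let $1\le r\le t'$ and $d\ge r^{2/3}$. Outside an event of probability $Ce^{-cd^3/r^2}$,

$$\text{every optimal path from row }0\text{ to row }t'\text{ with ends in }[-d,d]\text{ meets row }t'-r\text{ in }[-4d,4d].\tag{2}$$

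Indeed, all these paths lie between two nearly vertical optimal paths with ends within distance 2 of $\pm d$, and (B) applies to those two.

Second, fix a large constant $D$, and let $r^{1/3}\le a\le r/D$. Cover two rows $r$ apart by intervals of length $r^{2/3}$ and apply (A). Outside an event of probability $Ce^{-c\Phi(a,r)}$,

$$|L(u,v)-2r|\le K_0a\quad\text{for all }u,v\text{ on these rows with }|y|\le12\sqrt{ar},\tag{3}$$

where $K_0=577$. The number of pairs of intervals is of order $a/r^{1/3}=\Phi(a,r)^{2/3}$, and has been absorbed in the exponential.

We begin with the lower bound in Eq. (1). Its core is the following statement. There are a large constant $\Lambda$ and a small constant $\delta$ such that

$$P(B>b)\ge\frac{x}{b^2}\,e^{-C\Phi},\qquad \Phi=b^{3/2}r^{-1/2},\tag{4}$$

whenever $s=t-r$ is even and

$$r\le\delta t,\qquad\Lambda r^{1/3}\le b\le\delta r,\qquad x\le\sqrt{br}/50.\tag{5}$$

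To prove it, we shall create two wells on row $s$, separated by a ridge that the line must cross.

Let $w$ be the largest even integer not exceeding $\sqrt{br}$. For large $\Lambda$ we have $0.99b\le w^2/r\le b$, $x\le w/40$, and $b^2/w\asymp\Phi\gg1$. The law of $B$ is unchanged if the line starts at $(0,z)$ and its endpoint moves from $z-x$ to $z+x$. We shall choose an even $z$ with $|z|\le w$ later. The estimates below are uniform in this choice. Define the profile

$$f(y)=\omega(0,z)+L\big((0,z),(s,y)\big).$$

This profile is a random walk conditioned to stay above a random floor. That is a form of the Gibbs property of line ensembles [13], and it has a short direct proof. For a vector $f$ indexed by the accessible sites of a row, let

$$H(f)=\sum_yf(y)-\sum_y\min\{f(y),f(y+2)\},$$

where the second sum runs over adjacent pairs. We claim that the density of the profile on row $s$ is

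$$p_s(f)=e^{-H(f)}\,P(\eta_s\le f)\tag{6}$$

for some random vector $\eta_s$, the inequality being componentwise.

For $s=0$, take $\eta_0=0$. Given the profile $f'$ on row $s-1$, the variables $f(y)-\max_\pm f'(y\pm1)$ are independent exponentials, with only one neighbor present at either end of the row. Moreover, $\sum_y\max_\pm f'(y\pm1)=\sum f'+H(f')$. With $\check f(y)=\min_\pm f(y\pm1)$, induction gives

$$p_s(f)=e^{-\sum f}\int_{f'\le\check f}e^{\sum f'}P(\eta_{s-1}\le f')\,df'=e^{-H(f)}\,P(\eta_{s-1}+\xi\le\check f).$$

Here $\xi$ is a vector of fresh independent exponentials, arising from the substitution $f'=\check f-\xi$. This is Eq. (6), with $\eta_s(y)=\max_\pm(\eta_{s-1}+\xi)(y\pm1)$.

Now $2H(f)$ equals $\sum|f(y+2)-f(y)|$ plus the two end values of $f$. We may therefore couple $f$ to a floor $\eta\le f$ with the following property. Given $\eta$ and the values of $f$ outside an interval, $f$ inside the interval is a bridge with step density $\kappa(\Delta)=\frac14e^{-|\Delta|/2}$, conditioned to stay above $\eta$.

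Such a conditioned bridge is stochastically increasing in its end values and in its floor. To see this, recall Preston's theorem [14]: a density $p$ dominates $p'$ if $p(f\vee f')p'(f\wedge f')\ge p(f)p'(f')$. The condition holds here because $|\Delta|$ is convex.

A step with density $\kappa$ is a Gaussian whose variance is eight times an exponential variable. Conditioning on the variances shows that the $n$-step density obeys

$$c\,n^{-1/2}e^{-\Delta^2/(8n)}\le\kappa_n(\Delta)\le C\,n^{-1/2}.\tag{7}$$

It also shows that an $n$-step bridge from 0 to 0 stays within $C\sqrt n$ of zero with probability at least $1/2$.

We next check that the profile is usually flat on the scale of interest. With probability at least $1/2$,

$$|f(y)-f(0)|\le\frac{b+y^2/r}{40}\qquad\text{for all }|y|\le2r.\tag{8}$$

Fix an integer $M\ge\max\{320K_0,4\sqrt D\}$. Apply Eqs. (2) and (3) to the rows $s-Mr$ and $s$, with $d_i=2^i\sqrt{br}$ and $a_i=4^ib/M$. Let $i$ run from zero to the first value with $d_i\ge2r$. The hypotheses follow from Eq. (5), and the total failure probability is at most $\sum_iC\exp(-c\,8^i\Phi/M^2)\le1/2$ for large $\Lambda$.

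Let $|y|,|y'|\le\min\{d_i,2r\}$, and let $u$ be the site on row $s-Mr$ of the optimal path to $(s,y)$. Then

$$f(y)-f(y')\le L(u,(s,y))-L(u,(s,y'))\le2K_0a_i.$$

Using the smallest $i$ with $|y|\le d_i$ gives Eq. (8).

We now impose the two wells. Put $X(y)=f(y)-f(0)$ for $|y|\le2w$. Let $\mathcal U$ be the set of functions on this interval that are everywhere within $b/100$ of

$$3b\,\max\big\{0,\;1-\big||y|/w-1\big|\big\}.$$

This shape has peaks of weight $3b$ at $\pm w$, and vanishes at $0$ and $\pm2w$. Let $Q$ be the law of a free walk with steps $\kappa$ and $X(0)=0$. Then

$$Q(\mathcal U)\ge e^{-C\Phi}.\tag{9}$$

For the proof, shift each of the $2w$ steps by $\pm\sigma$, with $\sigma=6b/w\le1$, so that the mean follows the shape. By Kolmogorov's inequality the shifted walk lies in $\mathcal U$ with probability at least $1/2$. The likelihood ratio of each step has mean one and lies between $e^{\pm\sigma/2}$, so its second moment is at most $1+\sigma^2$. The Cauchy–Schwarz inequality gives $1/4\le Q(\mathcal U)(1+\sigma^2)^{2w}$, and Eq. (9) follows.

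The true profile does nearly as well as the free walk. Let $\mathcal O$ be the event that $f(y)\le f(0)+b+y^2/(40r)$ for $2w<|y|\le2r$. We claim that

$$P(X\in\mathcal S,\ \mathcal O)\ge e^{-C\Phi}\,Q(\mathcal S)\qquad\text{for every measurable }\mathcal S\subset\mathcal U.\tag{10}$$

Condition on $\eta$ and on $f(y)$ for $|y|\ge3w$. Write $P'$ for the conditional probability, $\alpha_\pm=f(\pm3w)$, and $\nu_0=\alpha_-+b/2$. Call the conditioning *regular* if

$$\eta\le\nu_0\ \text{ on }[-3w,3w],\qquad|\alpha_+-\alpha_-|\le b/2,\qquad f(y)\le\nu_0+\frac{y^2}{40r}\ \text{ for }3w\le|y|\le2r.$$

Equation (8) implies both regularity and $f(\pm2w)\le\nu_0$.

Fix a regular conditioning, and let $Z$ be the integral of $\prod\kappa$ over the profiles on $[-3w,3w]$ that stay above $\eta$. Let $P_\pm(\nu)$ be the probability that a free bridge from height $\alpha_\pm$ at $\pm3w$ to height $\nu$ at $\pm2w$ stays above $\eta$ in between. These functions are nondecreasing. Put $\Pi=P_-(\nu_0)P_+(\nu_0)$. Dropping the floor on $[-2w,2w]$ gives

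$$P'\big(f(\pm2w)\le\nu_0\big)\le Z^{-1}\Pi\,\kappa_{3w}(\alpha_+-\alpha_-)\le CZ^{-1}\Pi\,w^{-1/2}.\tag{11}$$

Now take $X\in\mathcal S$ and $\nu_0+b/100\le f(0)\le\nu_0+b$. The profile on $[-2w,2w]$ then lies above $\nu_0$, so the floor there is no constraint. Its end values $\nu_\pm$ lie in $[\nu_0,\nu_0+2b]$.

Each of the two outer bridges, conditioned on its floor, stays below $\nu_\pm+b/2$ with probability at least $1/2$. Indeed, raising both its ends to $\nu_\pm+b/4$ and its floor to $\nu_\pm$ only lowers this probability. After that change, it suffices that a free bridge stay within $b/4$ of its ends, and $b\gg\sqrt w$. When both outer bridges behave in this way, $\mathcal O$ holds. Integrating over $f(0)$ and using Eq. (7), we get

$$P'(X\in\mathcal S,\mathcal O)\ge c\,Z^{-1}\Pi\,b\,Q(\mathcal S)\min_{|\Delta|\le3b}\kappa_{w/2}(\Delta)^2\ge Z^{-1}\Pi\,w^{-1/2}e^{-C\Phi}Q(\mathcal S).\tag{12}$$

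The unknown factor $Z^{-1}\Pi$ is common to Eqs. (11) and (12). Thus $P'(X\in\mathcal S,\mathcal O)\ge e^{-C\Phi}Q(\mathcal S)\,P'(f(\pm2w)\le\nu_0)$. Averaging over regular conditionings and using Eq. (8) proves Eq. (10).

The disorder above row $s$ is independent of $f$, and we only need it to be typical. Write $L_{yy'}=L((s,y),(t,y'))$. With probability at least $1/2$, all pairs joined by a path satisfy

$$\begin{aligned}L_{yy'}&\le2r+\frac b{100}-\frac{(y-y')^2}{10r}&&\text{if }|y|\le w\text{ or }|y'|\le w,\\ L_{yy'}&\ge2r-\frac b{100}-\frac{(y-y')^2}{r}&&\text{if }|y|\le w\text{ and }|y'|\le w.\end{aligned}\tag{13}$$

For $|y-y'|\le0.9r$, apply (A) to pairs of intervals of length $r^{2/3}$. The upper bound allows an error $b/100+0.4(y-y')^2/r$, so the failure probabilities sum to at most $C\sqrt\lambda\,e^{-c\lambda}$, where $\lambda=b/r^{1/3}\ge\Lambda$. A steeper pair is joined by at most $e^{0.2r}$ paths, each of which has weight above $1.9r$ with probability at most $e^{-0.25r}$. There are at most $Cr^2$ such pairs, and $r$ is large by Eq. (5). This proves Eq. (13).

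Let $V_\pm(y')$ be the maximum of $X(y)+L_{yy'}$ over $0<\pm y\le2w$. Suppose that $X\in\mathcal U$ and that Eq. (13) holds. Using the nearer peak gives

$$\max\{V_-(y'),V_+(y')\}\ge2r+1.98\,b\qquad\text{for }|y'|\le w.\tag{14}$$

Let $y_*$ be the largest odd multiple of $x$ not exceeding $w$, so that $y_*\ge0.95w$. Then

$$V_+(y_*)\ge2r+2.97\,b,\qquad V_-(y_*)\le2r+2.94\,b,$$

and the mirror inequalities hold at $-y_*$. As $y'$ runs through the odd multiples of $x$ between these points, the preferred side must change from left to right. Ties have probability zero. Hence for some even multiple $z$ of $x$,

$$V_-(z-x)>V_+(z-x),\qquad V_+(z+x)>V_-(z+x).\tag{15}$$

There are at most $w/x$ candidates for $z$. Sample $X$ from $Q$, independently of the disorder above row $s$; this joint law does not involve the starting point of the line. By Eq. (9), there is a *deterministic* $z$ for which $X\in\mathcal U$ and Eqs. (13) and (15) hold together with probability at least $(x/2w)e^{-C\Phi}$. Start the line at this $z$. Apply Eq. (10) for each realization of the disorder above row $s$. It shows that the same three conditions, together with $\mathcal O$, hold for the true profile with probability at least $(x/w)e^{-C\Phi}$.

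On this event the barrier exceeds $b$. Consider a path ending at $z\pm x$ that meets row $s$ at $2w<|y|\le2r$; larger $|y|$ is impossible. Its distance from the endpoint is at least $|y|/2$. By $\mathcal O$ and Eq. (13), its weight is at most $F+2r+1.01b$, where $F=f(0)-\omega(0,z)$.

By Eqs. (14) and (15), the initial path therefore passes to the left of $(s,0)$ and the final path to its right. The initial weight is at least $F+2r+1.98b$. Every sequence of moves contains a path through $(s,0)$. Wherever that path ends, its weight is at most $F+2r+0.01b$. Thus $B>b$. Since $w\le b^2$, Eq. (4) is proved.

To complete the lower bound, note that $B$ is at least the initial weight minus the final weight. This difference is $\omega(t,-x)-\omega(t,x)$ plus an independent symmetric variable, so

$$P(B>b)\ge\tfrac14e^{-b}.\tag{16}$$

For any fixed $b_0$, this settles the cases $b\le b_0$ and $b\ge t/b_0$. By monotonicity in $b$, we may also assume that $b\ge\sqrt x$.

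In the remaining range, choose $r$ of the parity of $t$ between $\frac12\min\{b^3,\delta t\}$ and $\min\{b^3,\delta t\}$. Then $x\le(2r/\delta)^{2/3}$. Conditions (5) hold with $b$ replaced by $\Lambda'b$, if first $\Lambda'$ and then $b_0$ is chosen large. Since $b^{3/2}r^{-1/2}\le C[1+\Phi(b,t)]$, Eq. (4) gives the lower bound in Eq. (1).

For the upper bound we must construct a sequence of moves. We use the bisection of Refs. [4,5], but estimate its cost one scale at a time, as in Kolmogorov's chaining argument. Let $r^{1/3}\le a\le r/D$, and consider the sites with $|y|\le12\sqrt{ar}$ on two rows $r$ apart. We claim that, outside an event of probability $Ce^{-c\Phi(a,r)}$,

$$\Gamma(u,v)\text{ can be moved to }\Gamma(u,v')\text{ through paths of weight at least }2r-K_1a,\tag{17}$$

for all such sites $u$ on the lower row and $v,v'$ on the upper row. Here $K_1$ is an absolute constant.

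Bisect the interval of rows repeatedly, as evenly as possible. Pieces of generation $k$ have length within 1 of $h_k=2^{-k}r$. Stop at the last generation $k_*$ with $h_k\ge Da$, and set

$$a_k=2^{-k/6}a,\qquad d_k=\sqrt{a_kh_k}.$$

Then $a_k\ge h_k^{1/3}$, and

$$\Phi(a_k,h_k)=\frac{d_k^3}{h_k^2}=2^{k/4}\Phi(a,r),\qquad\sum_kd_k\le4\sqrt{ar},\qquad\sum_{k\le k_*}\frac{d_k}{h_k}\le\frac C{\sqrt D}.\tag{18}$$

For each piece, consider the two rows just inside its end rows. Take all pairs $p',q'$ on them with $|y|\le25\sqrt{ar}$ and slope at most $1/2$ in absolute value. We require that $L(p',q')\ge g(p',q')-a_k$, and that $\Gamma(p',q')$ stay within $d_k$ of its chord.

Covering by intervals of length comparable to $h_k^{2/3}$ produces at most $C\,2^{7k/3}a/r^{1/3}$ pairs of intervals in generation $k$. For each pair use (A), and use (B) for the two extreme optimal paths, which enclose the others. By Eq. (18), the total failure probability is at most

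$$C\,\frac a{r^{1/3}}\sum_k2^{7k/3}\exp\!\big[-c\,2^{k/4}\Phi(a,r)\big]\le Ce^{-c\Phi(a,r)}.$$

The rest of the construction is deterministic.

Call a pair $p,q$ on the end rows of a piece of generation $k$ *admissible* if

$$|y_p|,|y_q|\le12\sqrt{ar}+2\sum_{i<k}d_i,\qquad|\text{slope}|\le24\sqrt{a/r}+5\sum_{i<k}\frac{d_i}{h_i}.$$

For large $D$, these slopes are at most $1/4$. Let $\mathcal A(p,q)$ consist of the four paths from $p$ to $q$ whose first and last steps are arbitrary, and which are optimal in between. It contains $\Gamma(p,q)$. By our requirements, each member has weight at least $g(p,q)-Ca_k$ and stays within $2d_k$ of the chord $pq$.

We show by downward induction that any two members of $\mathcal A(p,q)$ can be connected, with fixed ends, through paths of weight at least $g(p,q)-\beta_k$, where

$$\beta_{k_*}=4Da+2,\qquad\beta_k=\beta_{k+1}+Ca_k.\tag{19}$$

At $k=k_*$ any sequence of moves will do, because weights are nonnegative and $g(p,q)\le4Da+2$.

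For $k<k_*$, let $m$ be a site on the bisecting row within $2d_k$ of the chord. The pairs $(p,m)$ and $(m,q)$ are admissible in generation $k+1$. Expanding $g$ about the chord, the linear terms cancel, and

$$g(p,m)+g(m,q)\ge g(p,q)-Cd_k^2/h_k=g(p,q)-Ca_k.$$

Let $\mathcal P_m$ be the set of concatenations of a member of $\mathcal A(p,m)$ with a member of $\mathcal A(m,q)$. Any two paths in $\mathcal P_m$ can be connected by moving first one half and then the other. Only the moving half pays $\beta_{k+1}$, while the other pays $Ca_{k+1}$.

For neighboring sites $m=(\tau,y)$ and $m'=(\tau,y+2)$, the sets $\mathcal P_m$ and $\mathcal P_{m'}$ contain paths that differ by a single move, namely paths through both $(\tau-1,y+1)$ and $(\tau+1,y+1)$. Finally, every member of $\mathcal A(p,q)$ lies in some $\mathcal P_m$. This proves Eq. (19), and hence $\beta_0\le Ca$.

For neighboring endpoints $v,v'$, the sets $\mathcal A(u,v)$ and $\mathcal A(u,v')$ likewise contain paths that differ by one move. Advancing the endpoint one site at a time proves Eq. (17).

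We now bring in the length of the loop. Let $R$ be the number of rows on which the initial and final paths differ; these are the last $R$ rows. Write $B_z$ and $R_z$ for the problem translated horizontally by an even $z$. Fix an integer $r$ with $x^{3/2}\le r\le t$. Let $\mathcal B$ be the event that $R_z\le r$ and $B_z>Ka$ for some even $z\in[0,2r^{2/3}]$. For a large constant $K$,

$$P(\mathcal B)\le Ce^{-c\Phi(a,r)}\qquad\text{for all }a>0.\tag{20}$$

This is trivial for $a<r^{1/3}$. For $r^{1/3}\le a\le r/D$, use Eq. (2) with $d=3\sqrt{ar}$. When $R_z\le r$, the two paths agree up to a site $u$ on row $t-r$, and this site has $|y|\le12\sqrt{ar}$. Moving only the part above $u$, Eqs. (3) and (17) give $B_z\le(K_0+K_1)a$.

For $a>r/D$, nonnegativity of weights bounds $B_z$ by the weight of the last $r$ steps of the initial path. There are at most $Cr2^r$ possibilities for these steps. Each has weight above $Ka$ with probability at most $2^re^{-Ka/2}$. For large $K$ the total is at most $Ce^{-a}$, which completes the proof of Eq. (20).

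The factor $x$ comes from averaging over translations, as in the coalescence estimates of Ref. [8]. Consider the $n=\lceil r^{2/3}/x\rceil$ shifts $z=0,2x,\ldots,2(n-1)x$, and let $N$ count those with $R_z>r/2$. The final path of shift $z$ lies weakly to the left of the initial path of every larger shift. The initial paths of the $N$ counted shifts are therefore pairwise disjoint on rows $t-\rho,\ldots,t$, where $\rho=2\lfloor r/4\rfloor$.

Apply Eq. (2) at depth $\rho$ with $d=\frac18\ell^{1/16}\rho^{2/3}$, and then apply (C). This gives $P(N\ge\ell)\le C\exp(-c\ell^{3/16})$ for $\ell<cr^{0.01}$. As $N\le r^{2/3}+1$, it follows that $\langle N^2\rangle\le C$. Translation invariance and the Cauchy–Schwarz inequality now yield

$$P(r/2<R\le r,\ B>Ka)\le\frac{\langle N\,\mathbf 1_{\mathcal B}\rangle}{n}\le C\,\frac{x}{r^{2/3}}\,e^{-c\Phi(a,r)}.\tag{21}$$

Let $r_0=t$ and $r_{j+1}=\lfloor r_j/2\rfloor$, stopping at the last term that is at least $x^{3/2}$. At that last term $x/r_j^{2/3}\ge c$, so Eq. (20) gives the same bound for the whole event $\{R\le r_j,\ B>Ka\}$. Put $\lambda_j=a/r_j^{1/3}$. Since $\Phi(a,r_j)\ge\max\{\Phi(a,t),\lambda_j-1\}$, summation gives

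$$P(B>Ka)\le C\,\frac x{a^2}\,e^{-c\Phi(a,t)}\sum_j\lambda_j^2e^{-c\lambda_j}\le C\,\frac{x}{a^2}\,e^{-c\Phi(a,t)}.\tag{22}$$

The sum is bounded because the $\lambda_j$ grow geometrically. For $b\le\sqrt x$ we have $\Phi(b,t)\le1$, and the upper bound is trivial. This completes the proof of Eq. (1).

We turn to the consequences. Integrating Eq. (1) against $p\,b^{p-1}$ gives every positive moment, with constants depending only on $p$:

$$\langle B^p\rangle\asymp\begin{cases}x^{p/2},&0<p<2,\\ x\,[1+\ln(t^{2/3}/x)],&p=2,\\ x\,t^{(p-2)/3},&p>2.\end{cases}\tag{23}$$

At $x=t^{2/3}$ the mean is of order $t^{1/3}$. The factor $\sqrt{\ln t}$ in the upper bound of Ref. [4] is thus absent from the true barrier of this model. For smaller $x$, the moments above the second are dominated by barriers of order $t^{1/3}$, which occur with probability of order $x/t^{2/3}$.

Equation (1) also shows that $B$ exceeds its mean by $\sqrt x$ with probability at least $c$, so that ${\rm var}(B)\ge cx$. Combined with Eq. (23), this gives

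$$\langle B\rangle\asymp t^{1/3}\sqrt Y,\qquad{\rm var}(B)\asymp t^{2/3}\,Y\,[1+\ln(1/Y)],\qquad Y=x/t^{2/3}\le1.\tag{24}$$

The variance is not linear in $Y$ at small $Y$. At a fixed displacement it diverges as $\ln t$.

Finally, consider the waiting time at temperature $T$, identified as usual with the Arrhenius factor $e^{B/T}$. A Gaussian tail would make its disorder average dominated by barriers of order $t^{2/3}$ [4]. Equation (1) leads to a different answer. Fix $T>0$ and $\epsilon\in(0,1)$. For sufficiently small $\epsilon'$ and large $t$, it gives

$$\big\langle e^{B/T}\,\mathbf 1_{B\le\epsilon t}\big\rangle\ge e^{\epsilon't/T}\Big[c\,t^{-2}e^{-C\epsilon'^{3/2}t}-Ce^{-c\epsilon^{3/2}t}\Big]\ge e^{\epsilon't/(2T)}.\tag{25}$$

Barriers of size $o(t)$ contribute only $e^{o(t)}$, so the barriers that control the average grow linearly with $t$. The cutoff $\epsilon t$ is included because, by Eq. (16), single deep sites already make the full average infinite for $T\le1$.

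In conclusion, the optimal barrier for a pinned line has typical size $\sqrt x$, an inverse square tail extending to $t^{1/3}$, and a cutoff with exponent $3/2$. These statements are proved for energy barriers with exponential site disorder. We expect the first two, and the cutoff for $b\ll t$, to hold for other short-range disorder with light tails, but have not proved this. The amplitude of the power law and the exact constant in the cutoff also remain to be found.

---

[1] D. A. Huse and C. L. Henley, Phys. Rev. Lett. **54**, 2708 (1985).

[2] L. Ioffe and V. M. Vinokur, J. Phys. C **20**, 6149 (1987).

[3] T. Hwa and D. S. Fisher, Phys. Rev. B **49**, 3136 (1994).

[4] L. V. Mikheev, B. Drossel, and M. Kardar, Phys. Rev. Lett. **75**, 1170 (1995); cond-mat/9503020.

[5] B. Drossel and M. Kardar, Phys. Rev. E **52**, 4841 (1995); cond-mat/9508024. The device of prescribing the steps next to the bisection point appears there.

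[6] A. B. Kolton, A. Rosso, and T. Giamarchi, Phys. Rev. Lett. **95**, 180604 (2005); cond-mat/0507490.

[7] C. Monthus and T. Garel, J. Phys. A **41**, 115002 (2008); arXiv:0712.3358. That proposal concerns positive temperature, which is not treated here.

[8] R. Basu, S. Sarkar, and A. Sly, J. Math. Phys. **60**, 093301 (2019); L. Zhang, Electron. Commun. Probab. **25**, 74 (2020).

[9] M. Ledoux and B. Rider, Electron. J. Probab. **15**, 1319 (2010), Theorem 2.

[10] R. Basu, S. Ganguly, and L. Zhang, Commun. Math. Phys. **383**, 1805 (2021); arXiv:1912.04891. Theorem 4.2, with Ref. [9] for the mean, gives (A). Proposition C.9 gives (B) for $\rho=h$.

[11] M. Balázs, R. Basu, and S. Bhattacharjee, arXiv:2308.07312. The local fluctuation bound for finite optimal paths in Sec. 2 gives (B) after reversal of the rows.

[12] R. Basu, C. Hoffman, and A. Sly, Commun. Math. Phys. **389**, 1 (2022); arXiv:1811.04908, Theorem 2 and its extension to wider intervals in Sec. 3.

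[13] K. Johansson, Commun. Math. Phys. **242**, 277 (2003); I. Corwin and A. Hammond, Invent. Math. **195**, 441 (2014). Resampling a profile above a floor, combined with stochastic monotonicity, is the method of the latter paper.

[14] C. J. Preston, Commun. Math. Phys. **36**, 233 (1974).
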